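\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Storage Capacity of the Tilinglike Learning Algorithm\\
with Finite Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the storage capacity of the Tilinglike Learning Algorithm with
the Gardner-Derrida cost function at any fixed stability $\kappa>0$. For a
large number $k$ of hidden units it is asymptotic to
$k\ln\ln k/(4\kappa\sqrt{2\ln k})$. No network of $k$ hidden perceptrons with
stability $\kappa$ does better, whatever its output function, so the algorithm
is asymptotically optimal. A learning rule that runs in polynomial time comes
within a factor of order $\ln\ln k$ of this value. The proofs use neither the
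replica method nor the hypothesis that successive targets are independent.
\end{abstract}

\section{Introduction}

The storage capacity of a neural network measures how many random
associations it can memorize per input component. The {\it architecture
capacity} $\alpha_c^{arch}$ asks only that suitable weights exist. The {\it
algorithm capacity} $\alpha_c^{alg}$ asks that a given procedure find them.
For the perceptron $\alpha_c^{arch}=2$~\cite{Cover,Gardner}. For the parity
machine, which multiplies the states of $k$ hidden perceptrons, a counting
argument bounds it by about $k\log_2k$~\cite{MiDu}, and a replica calculation
gives the same value~\cite{XKO}.

The Tilinglike Learning Algorithm (TLA) of Biehl and Opper~\cite{BiOp} grows a
parity machine one unit at a time. Its capacity was studied by West and
Saad~\cite{WeSa}, and for large $k$ by Buhot and Gordon~\cite{BuGo,BuGo2}, who
asked how close it comes to that of the architecture. For units trained with
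the Gardner-Derrida (GD) cost function~\cite{GaDe} and a stability $\kappa>0$,
Buhot and Gordon obtained
\begin{equation}
\label{old}
\frac{k}{\kappa\sqrt{2\ln k}}\le\alpha_c^{alg}(k,\kappa,GD)\le\frac{k}{2\kappa^2}.
\end{equation}
The left side comes from a cavity method, and the right side from a replica
symmetric solution that is unstable. Both treat the targets of each new unit
as independent of the inputs, which they are not. In the law $k(\ln k)^\nu$
they leave $\nu$ anywhere between $-1/2$ and $0$.

More is now known about a single perceptron with independent targets.
Montanari, Zhong and Zhou~\cite{MZZ} found its capacity at large negative
margin, by a second moment and an exponential bound in the spirit
of~\cite{Stojnic}. A doubly logarithmic factor like ours appears there.
Montanari and Zhou~\cite{MZ} bounded the possible projections of a Gaussian
sample. They deduced a bound of order $k/\kappa^2$ for two-layer networks, with
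a margin on the output rather than on the hidden units. A variational formula
for the free energy of one perceptron was given in~\cite{OAI}. These results do
not cover the targets generated by the TLA, and we know of no improvement
of~(\ref{old}).

Here we prove that for every fixed $\kappa>0$, as $k\to\infty$,
\begin{equation}
\label{main}
\boxed{\ \alpha_c^{alg}(k,\kappa,GD)\simeq\alpha_c^{arch}(k,\kappa)\simeq
\frac{k\,\ln\ln k}{4\kappa\sqrt{2\ln k}}\ }
\end{equation}
where $\simeq$ means that the ratio tends to one, and
$\alpha_c^{arch}(k,\kappa)$ refers to networks whose hidden units all have
stability $\kappa$. Thus $\nu=-1/2$, with a correction that diverges, and
neither side of~(\ref{old}) is sharp. We also give a polynomial-time rule that
reaches twice the left side of~(\ref{old}). For comparison, the estimate
in~\cite{BuGo2} for the Adatron rule with optimized stability is only
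$4.55\ln k$. The case $\kappa=0$ is not treated here.

Section~\ref{sec.TLA} fixes the setting. The architecture capacity is derived
in section~\ref{sec.alpha}, and the two learning rules are analysed in
section~\ref{sec.algo}. Section~\ref{sec.concl} concludes.

\section{The Tilinglike Learning Algorithm}
\label{sec.TLA}

The training set consists of $P=\alpha N$ independent standard Gaussian inputs
$x_\mu\in\R^N$, the rows of a matrix $X$, and of independent unbiased targets
$\tau_\mu=\pm1$. A hidden unit $(J,\theta)$, with $|J|=1$, has output
$\sigma(x)={\rm sign}(J\cdot x-\theta)$. The value of ${\rm sign}(0)$ may be
chosen freely for each unit.

The TLA starts from $\tau^1_\mu=\tau_\mu$. Unit $j$ minimizes
\begin{equation}
\sum_{\mu}V\bigl(\tau^j_\mu(J\cdot x_\mu-\theta)\bigr),
\end{equation}
and the next targets are $\tau_\mu^{j+1}=\tau_\mu^j\sigma_j(x_\mu)$. Negative
targets therefore mark the remaining errors. The algorithm stops when there
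are none, and then $\sigma_1(x_\mu)\cdots\sigma_k(x_\mu)=\tau_\mu$ for all
$\mu$.

The GD potential is $V(\lambda)=1$ for $\lambda<\kappa$ and $V(\lambda)=0$
otherwise. The {\it hard} potential is the same, except that
$V(\lambda)=\infty$ for $|\lambda|<\kappa$. The minimizer is not unique, and
our results hold for every choice of it.

A unit is {\it stable} if $|J\cdot x_\mu-\theta|\ge\kappa$ for all $\mu$, and
a network is stable if all its hidden units are. Its output is then unchanged
when any pattern is moved by less than $\kappa$. A set $A$ of patterns is {\it
isolated} if some stable unit has output $-1$ exactly on $A$. Equivalently,
the convex hulls of $A$ and of the other patterns are at distance at least
$2\kappa$.

We fix $\kappa>0$ and a small $\eta>0$, and put
\begin{equation}
t=\sqrt{2\ln\alpha},\qquad g=\frac{\ln t}{4\kappa t},\qquad
\rho=\frac{t^4}{\alpha}.
\end{equation}
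A statement holds {\it typically} if, for every sufficiently large $\alpha$,
its probability tends to one as $N\to\infty$. The symbol $o(\cdot)$ refers to
$\alpha\to\infty$, taken after $N\to\infty$. The capacity is the supremum of
the $\alpha$ for which $k$ units suffice with probability tending to one. Since
\[
\frac{\alpha}{2g}\simeq\frac{4\kappa\,\alpha\sqrt{2\ln\alpha}}{\ln\ln\alpha},
\]
equation~(\ref{main}) says that the number of units is asymptotic to
$\alpha/2g$.

\section{Storage Capacity}
\label{sec.alpha}

We shall see that one stable unit can isolate about $gN$ patterns and no more.
The reason is a balance of entropies. Carrying a pattern across an empty slab
at distance $t$ from the origin costs $2\kappa t$, and the choice of $J$
supplies $\frac N2\ln t$.

\subsubsection*{Standard estimates}

Let $\gamma$ be the standard Gaussian measure, $\zeta$ a standard normal
variable, and $H(v)=\Pr(\zeta>v)$. We use
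$\ln H(v)=-v^2/2-\ln v+O(1)$ for large $v$, and
\begin{equation}
\label{tail}
H(v')\le e^{-(v'^2-v^2)/2}H(v),\qquad \E(\zeta-v)_+^2\le e^{-v^2/2}
\qquad(v'\ge v\ge0).
\end{equation}
If $K$ is convex, the conditioned measure $\gamma_K$ satisfies the Gaussian
isoperimetric inequality~\cite{BaLe,Caff}: when a set misses
$\gamma_K$-measure at most $H(v)$, its $w$-neighbourhood misses at most
$H(v+w)$. In particular, for $|J|=1$ and $v,w\ge0$,
\begin{equation}
\label{iso}
\gamma_K(J\cdot x>u)=H(v)\quad\Longrightarrow\quad
\gamma_K(J\cdot x\ge u+w)\le H(v+w)\le e^{-vw}H(v).
\end{equation}

For a region $W\subset\R^N$, let $\#W$ be the number of patterns in $W$, and
$\#_\pm W$ the number of those with original target $\tau_\mu=\pm1$.

\begin{lemma}
\label{lem.vc}
Typically, the following hold uniformly over all Boolean combinations $W$ of
$r$ half-spaces.

(a) If $r\le2$ and $\gamma(W)\ge c\rho$, with $c>0$ fixed, then
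$\#_\pm W=(1+o(1))P\gamma(W)/2$.

(b) If $r\le4\alpha/t^4$, then $\#_\pm W=P\gamma(W)/2+o(P)$.
\end{lemma}

\begin{proof}
We use the relative Vapnik-Chervonenkis inequalities~\cite[Theorem~5.1]{BBL}.
For a class of sets with growth function $\Pi$, with probability $1-1/N$ every
count differs from its mean $M$ by at most $C(\sqrt{M\Lambda}+\Lambda)$, where
$\Lambda=\ln(8N\Pi(2P))$. Sauer's lemma gives
$\Pi(2P)\le2^{2^r+1}(2e\alpha)^{r(N+1)}$, so $\Lambda\le rNt^2$. In case (a),
$M\ge cNt^4/2$. In case (b), $\Lambda\le4P/t^2$.
\end{proof}

\subsubsection*{Upper bound}

The next lemma is stated for several units, each restricted to a polytope,
because section~\ref{sec.algo} needs that form. A pair $(J,u)$ with $|J|=1$ is
{\it thin} for $K$ if $\gamma(K\cap\{J\cdot x>u\})\le\rho$. Suppose that
$(J_j,u_j)$ is thin for $K_j$, for $j=1,\dots,n$. The {\it weight} $\omega(x)$
is the largest $l\in\{1,2\}$ such that
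\begin{equation}
\label{level}
x\in K_j\quad\hbox{and}\quad J_j\cdot x\ge u_j+l\kappa
\end{equation}
for some $j$. It is zero if there is no such $l$.

\begin{lemma}
\label{lem.entropy}
Let $\alpha$, and then $N$, be large. Let $K_1,\dots,K_n$ be deterministic
intersections of at most $\alpha$ half-spaces each, with $\gamma(K_j)\ge1/2$.
For $y\ge0$, the probability that $\max_\mu|x_\mu|\le2\sqrt N$ and that some
choice of thin pairs gives
\[
\sum_\mu\omega(x_\mu)\ge2(1+\eta)gNn+y
\]
is at most $e^{-nN-y}$.
\end{lemma}

\begin{proof}
Consider first one polytope $K$. Since $2\rho=H(t-o(1))$,
inequality~(\ref{iso}) shows that every thin pair satisfies
\begin{equation}
\label{pl}
\gamma\bigl(K\cap\{J\cdot x\ge u+l\kappa-1/t\}\bigr)\le p_l
=\alpha^{-1}e^{-l\kappa t(1-o(1))}\qquad(l=1,2).
\end{equation}
Prescribe some patterns $\mu$ and levels $l_\mu$. We bound the probability that
some thin pair satisfies~(\ref{level}) for all of them.

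Let $\mathcal V$ be the span of the normals of $K$, of dimension at most
$\alpha$. Write $J=J_{\mathcal V}+se$, with $s\ge0$ and $e$ a unit vector
orthogonal to $\mathcal V$. Thinness depends only on $(J_{\mathcal V},s,u)$. We
may assume $|u|\le2t$: smaller values are not thin, and larger ones can be
lowered to $2t$. Choose a $1/N$-net inside the set of thin triples. Its size is
polynomial in $N$, hence less than $e^N$. When $|x_\mu|\le2\sqrt N$, passing to
the net changes $J\cdot x_\mu-u$ by less than $1/t$.

Fix a point of the net, condition on the components of the patterns in
$\mathcal V$, and put
\[
v_\mu=(u+l_\mu\kappa-1/t-J_{\mathcal V}\cdot x_\mu)_+/s,
\]
with $0/0=0$. If a suitable $e$ exists, all $v_\mu$ are finite and
$e\cdot\sum_\mu v_\mu x_\mu\ge|v|^2$. A chi-square variable with at most $N$
degrees of freedom is then at least $|v|^2$. By Chernoff's bound this has
probability at most
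\[
\epsilon^{-N/2}\prod_\mu e^{-(1-\epsilon)v_\mu^2/2},\qquad
\epsilon=\frac1{t\ln t}.
\]
Integrating $(v+z)^2\le(1+\epsilon)v^2+(1+1/\epsilon)z^2$ over $z\ge0$ in the
Gaussian density gives $H(v)\ge\frac13\sqrt\epsilon\,e^{-(1+\epsilon)v^2/2}$.
Also $\E[\one_K(x_\mu)H(v_\mu)]\le p_{l_\mu}$ by~(\ref{pl}). Jensen's inequality
now yields, with $l=l_\mu$,
\[
\E\bigl[\one_K(x_\mu)e^{-(1-\epsilon)v_\mu^2/2}\bigr]\le
\pi_l:=\bigl(3p_l/\sqrt\epsilon\bigr)^{\frac{1-\epsilon}{1+\epsilon}}
=\alpha^{-1}e^{-l\kappa t(1-o(1))},
\]
because $\epsilon\ln\alpha=o(t)$. The probability for one polytope is thus at
most $e^N\epsilon^{-N/2}\prod_\mu\pi_{l_\mu}$.

Now assign each pattern of positive weight to one pair $(j,l)$ that realizes
its weight. For a fixed assignment, different $j$ involve different patterns,
so the bounds multiply. Let $\lambda=(1-\eta/4)\kappa t$. Then
$\pi_le^{\lambda l}\le1/(2\alpha)$. The sum over assignments of total weight at
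least $z$ is therefore at most
\[
e^{nN}\epsilon^{-nN/2}e^{-\lambda z}(1+n/\alpha)^P\le
\exp\Bigl(nN\bigl[2+\tfrac12\ln(t\ln t)\bigr]-\lambda z\Bigr).
\]
Take $z=2(1+\eta)gNn+y$. The claim follows from
$2(1+\eta)g\lambda\ge(1+\eta/2)\frac12\ln t$.
\end{proof}

Fix $\beta\in(0,1/20]$, depending only on $\kappa$, such that $H(v)\le2\beta$
implies $e^{-\kappa v}\le1/50$.

\begin{lemma}
\label{lem.one}
Typically, for all $|J|=1$, $u\in\R$ and $l\in\{1,2\}$, the regions
$O=\{J\cdot x>u\}$ and $I=\{J\cdot x\ge u+l\kappa\}$ satisfy:

(a) if $\gamma(O)\le\rho$, then $\#I\le2(1+\eta)gN/l$;

(b) if $\rho<\gamma(O)\le\beta$, then $\#I\le\#O/20$ and $\#_\pm O\ge\#O/3$.
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem.entropy} with $n=1$ and $K_1=\R^N$. In part (b), $I$
lies in a half-space of measure $\gamma(O)/50$, and Lemma~\ref{lem.vc}(a)
applies.
\end{proof}

Consider a stable unit, oriented so that $\theta\ge0$, and take
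$u=\theta-\kappa$ and $l=2$. The slab $O\setminus I$ has measure at least
$c\gamma(O)$, with $c>0$ depending only on $\kappa$. It contains no pattern, so
Lemma~\ref{lem.vc}(a) forces $\gamma(O)\le\rho$. The unit is therefore constant
on all but $(1+\eta)gN$ patterns.

In a stable network, all but $k(1+\eta)gN$ patterns then have the same internal
representation, and hence the same output. Storing the training set requires
\begin{equation}
\label{archlow}
k(1+\eta)gN\ge P/2-o(P).
\end{equation}

\subsubsection*{Lower bound}

We first show that approximate isolation implies exact isolation. The argument
is the restricted isometry decomposition of compressed sensing~\cite{CaTa}.

\begin{lemma}
\label{lem.rip}
Typically, a nonempty proper subset $A$ of the patterns is isolated in either
of these cases:

(a) $|A|\le N/(100t)^2$;

(b) for some $|J|=1$, $u\in\R$ and $\delta>0$,
\[
\Delta^2:=\sum_{\mu\in A}(u+2\kappa+\delta-J\cdot x_\mu)_+^2+
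\sum_{\mu\notin A}(J\cdot x_\mu-u)_+^2\le N\Bigl(\frac{\delta}{100t}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Let $M=\lfloor N/(100t^2)\rfloor$. The singular values of an $M\times N$
Gaussian matrix lie within $\sqrt M+\sqrt N/4$ of $\sqrt N$, except with
probability $2e^{-N/32}$~\cite{DaSz}. Since $\binom PM\le e^{N/100}$, typically
every set of $M$ rows of $X$ has singular values between $\sqrt N/2$ and
$3\sqrt N/2$.

Split $z\in\R^P$ into groups of $M$ coordinates in decreasing order of modulus.
The Euclidean norms of the groups after the first sum to at most
$|z|_1/\sqrt M$. Hence
\[
|X^Tz|\ge\tfrac12\sqrt N|z|-2\sqrt{N/M}\,|z|_1\ge\tfrac12\sqrt N|z|-22t|z|_1 .
\]

Let $z$ be a probability vector on $A$ minus a probability vector on the
complement, so that $|z|_1=2$. We must show that $|X^Tz|\ge2\kappa$. If
$|z|\ge100t/\sqrt N$, which always holds in case (a), then $|X^Tz|\ge6t$.
Otherwise we are in case (b), and
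$|X^Tz|\ge z\cdot XJ\ge2\kappa+\delta-|z|\Delta\ge2\kappa$.
\end{proof}

The errors met by the TLA depend on the inputs, so the next statement has to
hold for all sets at once. We get this uniformity from the strong concentration
of averages over nearly orthogonal configurations. That idea is due to
Subag~\cite{Subag}; see also~\cite{HuSe}.

\begin{lemma}
\label{lem.dense}
Typically, every set $S$ of at least $P/t^2$ patterns contains an isolated set
of size $m=\lceil(1-\eta)gN\rceil$.
\end{lemma}

\begin{proof}
Fix the index set $S$, and choose in it $m$ disjoint blocks of size
$b=\lfloor\alpha/(t^2g)\rfloor$. Put $\delta=\kappa\eta$ and
$s=t+2\kappa+2\delta$.

\smallskip\noindent{\it One block.}
For $h\in\R^b$ with mean $\bar h$, let $y_i=\sqrt{b/(b-1)}\,(h_i-\bar h)$. Let
$\mathcal E$ be the event that one $y_i$ is at least $s$ and all the others are
at most $t$. If $h$ is standard Gaussian, the $y_i$ are standard normal and
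negatively correlated, so $\Pr(y_1\ge s,\,y_2>t)\le H(s)H(t)$ by Slepian's
inequality. As $bH(t)=o(1)$,
\[
p/2\le\Pr(\mathcal E)\le p:=bH(s),\qquad
\Lambda:=\ln(1/p)=2\kappa(1+\eta)t+O(\ln t).
\]

Let $h,h'$ be standard Gaussian with $\E h_ih'_j=q\delta_{ij}$. The Hermite
expansion gives
\[
F(q):=\frac{\Pr(h\in\mathcal E,\ h'\in\mathcal E)}{\Pr(\mathcal E)^2}
=1+\sum_{j\ge2}w_jq^j,\qquad w_j\ge0 .
\]
There is no linear term, because $\mathcal E$ is permutation invariant and
independent of $\bar h$.

Take $q_0=1-4\Lambda/s^2$. At $q=q_0$, the variables $y_i$ and $y'_j$ are
negatively correlated for $i\ne j$. A union bound and~(\ref{tail}) give
\[
\Pr(h\in\mathcal E,\ h'\in\mathcal E)\le
p^2+bH\bigl(s\sqrt{2/(1+q_0)}\bigr)\le p^2+pe^{-s^2(1-q_0)/4}=2p^2 .
\]
Thus $F(q_0)\le8$, and $F(q)\le1+7q^2/q_0^2\le e^{8q^2}$ for $|q|\le q_0$. For
$|q|>q_0$ we use $F(q)\le2/p$, which gives
\[
F(q)^m(1-q^2)^{(N-3)/2}\le(2/p)^m(8\Lambda/s^2)^{(N-3)/2}
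=\exp\Bigl(-\tfrac N2(\eta^2-o(1))\ln t\Bigr).
\]

\smallskip\noindent{\it Second moment.}
Let $\Omega$ be the set of unit vectors $J$ for which the fields $J\cdot x_\mu$
of every block lie in $\mathcal E$. Let $Z$ be its normalized volume divided by
$\Pr(\mathcal E)^m$, so that $\E Z=1$. Brackets denote averages over
independent uniform points $J,J'$ of $\Omega$.

The overlap $q$ of two uniform points of the sphere has density at most
$C\sqrt N(1-q^2)^{(N-3)/2}$. Since $g=o(1)$, the two bounds on $F$ give
\[
\E\bigl[Z^2\bigl(1+N\langle(J\cdot J')^2\rangle\bigr)\bigr]
=\E_q\bigl[(1+Nq^2)F(q)^m\bigr]\le C'
\]
uniformly in $N$. By the Paley-Zygmund and Markov inequalities, with probability
bounded away from zero we have $Z\ge1/2$ and
$\langle(J\cdot J')^2\rangle\le C''/N$. The matrix $\Sigma=\langle JJ^T\rangle$
has ${\rm tr}\,\Sigma^2=\langle(J\cdot J')^2\rangle$, so on this event
\begin{equation}
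\label{sigma}
\|\Sigma\|_{op}\le\sqrt{C''/N}.
\end{equation}

Set $u=t+\delta/2$. Let $\Delta(X,J)$ be the minimum of the quantity $\Delta$
of Lemma~\ref{lem.rip} over the sets $A\subset S$ of size $m$. It is a
1-Lipschitz function of $XJ$.

The set $\Omega$ is independent of the block means of the patterns and of the
patterns outside the blocks. For $J\in\Omega$, take for $A$ the top pattern of
each block. A pattern in a block then contributes at most
$(|\bar h|-\delta/4)_+^2$, where $\bar h$ is normal with variance $1/b$. Any
other pattern contributes $(\zeta-u)_+^2$. By~(\ref{tail}), the conditional mean
of $\langle\Delta^2\rangle$ is at most $2Ne^{-\delta t/2}$.

Consequently the set $\mathcal A_S$ of matrices for which $Z\ge1/2$,
(\ref{sigma}) holds and $\langle\Delta^2\rangle\le4Ne^{-\delta t/2}$ has
probability bounded away from zero, uniformly in $N$ and $S$.

\smallskip\noindent{\it All sets at once.}
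By Gaussian isoperimetry in $\R^{PN}$, the matrix $X$ is within Frobenius
distance $3\sqrt P$ of some $X'\in\mathcal A_S$, except with probability
$e^{-4P}$. There are at most $2^P$ sets $S$, so typically this holds for all of
them.

Average over the set $\Omega$ of $X'$. By~(\ref{sigma}),
$\langle|(X-X')J|^2\rangle\le9P\|\Sigma\|_{op}=O(\sqrt N)$. Some $J$ therefore
has
\[
\Delta(X,J)\le2\sqrt N\,e^{-\delta t/4}+O(N^{1/4}),
\]
and Lemma~\ref{lem.rip}(b) finishes the proof.
\end{proof}

With the GD or the hard potential, a unit that isolates a set $A$ of negative
targets has cost equal to the number of negative targets minus $|A|$. The
minimizer costs no more, and its number of errors is at most its cost.

Each step thus removes at least $(1-\eta)gN$ errors, as long as at least $P/t^2$
remain. By Lemma~\ref{lem.rip}(a), the rest are removed in $O(\alpha)$ steps,
which is negligible compared with $\alpha/g$. So for both potentials the TLA
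typically stops with
\begin{equation}
\label{kup}
k\le\frac{1+o(1)}{1-\eta}\,\frac{\alpha}{2g}.
\end{equation}
Since $\eta$ is arbitrary, (\ref{archlow}) and~(\ref{kup}) prove the following.

\begin{theorem}
\label{th.arch}
Fix $\kappa,\eta>0$. Typically, every stable network that stores the training
set has at least $(1-\eta)\alpha/2g$ hidden units, whatever its output function.
The TLA with the hard potential builds a stable parity machine that stores it
with at most $(1+\eta)\alpha/2g$ units.
\end{theorem}

\section{Results for different learning rules}
\label{sec.algo}

\subsubsection*{Gardner-Derrida cost function}

The GD potential tolerates patterns inside the margin, so
Theorem~\ref{th.arch} does not limit its capacity. Early units might also shape
the targets in a way that lets later units correct many more than $gN$ errors.
We show that this changes nothing at leading order.

\begin{theorem}
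\label{th.gd}
Fix $\kappa,\eta>0$. Typically, every run of the TLA with the GD potential stops
with
\[
(1-\eta)\frac{\alpha}{2g}\le k\le(1+\eta)\frac{\alpha}{2g}.
\]
\end{theorem}

\begin{proof}
The upper bound follows from~(\ref{kup}). For the lower bound, put
$h_j(x)=\theta_j-J_j\cdot x$ and
\[
O_j=\{h_j>-\kappa\},\qquad C_j=\{\sigma_j=-1\},\qquad I_j=\{h_j\ge\kappa\},
\]
so that $I_j\subset C_j\subset O_j$. Step $j$ reverses the targets in $C_j$.
Changing the signs of $\tau$, $J_1$, $\theta_1$ and $\sigma_1$ affects neither
the first cost nor the later targets, so we may assume $\theta_1\le0$.

Just before step $j$, let $a_j^-$ be the number of negative targets in $I_j$ and
$a_j^+$ the number of positive targets in $O_j$. The cost of unit $j$ is the
number of negative targets minus the {\it gain} $G_j=a_j^--a_j^+$. The step
lowers the number of negative targets by $D_j\ge G_j$.

Let $T$ be the first step after which fewer than $P/t^2$ negative targets
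remain. Lemma~\ref{lem.dense} gives
\begin{equation}
\label{gain}
D_j\ge G_j\ge(1-\eta)gN\quad(j\le T),\qquad\hbox{hence}\qquad gNT\le P .
\end{equation}
Let $\ell_n=\#_+(O_1\cup\dots\cup O_n)$, with $\ell_0=0$. We prove by induction
on $n\le T$ that
\begin{equation}
\label{ind}
\gamma(O_n)\le\beta,\qquad \ell_n\le5\eta P .
\end{equation}
We take $\eta\le1/50$ so small that any slab of width $2\kappa$ and measure at
most $21\eta$, joined to one of its two sides, has measure at most $\beta$.

\smallskip\noindent{\it 1. The region $O_n$ is small.}
At most $\ell_{n-1}$ originally positive targets are negative before step $n$.
By Lemma~\ref{lem.vc}(b),
\[
0\le G_n\le\#_-I_n-\#_+O_n+2\ell_{n-1}
\le-\tfrac P2\gamma(O_n\setminus I_n)+10\eta P+o(P).
\]
So $\gamma(O_n\setminus I_n)\le21\eta$, and either $\gamma(O_n)\le\beta$ or
$\gamma(I_n^c)\le\beta$. The second case cannot occur for $n=1$, as
$\theta_1\le0$. Suppose that it occurs for some $n\ge2$, and let
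$D=\sum_{j<n}D_j$.

For $j<n$, apply Lemma~\ref{lem.one} with $l=1$ to $\{h_j>0\}$ and $I_j$. Either
$\#I_j\le2(1+\eta)gN\le3D_j$, or $\#I_j\le\#C_j/20\le(D_j+2a_j^+)/20$. Since
$a_j^+\le a_j^-\le\#I_j$, both cases give $a_j^+\le3D_j$. The number of
originally negative targets that are now positive is therefore at most
$D+\sum_{j<n}a_j^+\le4D$.

Put $O'=I_n^c$ and $I'=O_n^c$. Typically $|\sum_\mu\tau_\mu|\le N^{2/3}$, so
before step $n$
\begin{equation}
\label{rev}
(\hbox{positive targets in }I')-(\hbox{negative targets in }O')
=G_n+2D+\sum_\mu\tau_\mu\ge2D .
\end{equation}
Hence $\#I'\ge2D>(1+\eta)gN$. The pair $O',I'$ must then fall under case (b) of
Lemma~\ref{lem.one}, with $l=2$. The number of negative targets now in $O'$ is
at least
\[
\#O'/3-4D\ge(20/3-2)\,\#I'>\#I' .
\]
This contradicts~(\ref{rev}), so $\gamma(O_n)\le\beta$.

\smallskip\noindent{\it 2. Marking units backwards.}
In any probability space, a class of sets of VC dimension $d$ has an
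$\epsilon$-cover, for the measure of the symmetric difference, of size at most
$e(d+1)(2e/\epsilon)^d$~\cite{Haus}. We can thus fix a deterministic family of
at most $e^{Nt^2}$ half-spaces that contains, for each $O_j$, a member
$\tilde O_j$ with $\gamma(O_j\triangle\tilde O_j)\le1/\alpha$.

Start from $K_n=\R^N$ and let $j$ decrease from $n$ to $1$. If
$\gamma(K_j\cap O_j)>\rho$, {\it mark} $j$ and put
$K_{j-1}=K_j\setminus\tilde O_j$. Otherwise put $K_{j-1}=K_j$. Each marking
removes measure at least $\rho-1/\alpha$, so at most $2\alpha/t^4$ units are
marked. Taking unions over the marked $j$, define
\[
R=\bigcup(O_j\cup\tilde O_j),\qquad E=\bigcup(O_j\triangle\tilde O_j),\qquad
U=\bigcup(K_j\cap I_j).
\]
Lemma~\ref{lem.vc}(b) applies to these three regions. As $\gamma(E)\le2/t^4$, we
have $\#E=o(P)$. Moreover $\#_+R\le\ell_n+\#E$, so
\begin{equation}
\label{R}
\#R=P\gamma(R)+o(P)\le2\ell_n+o(P).
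\end{equation}
Since $\ell_n\le\ell_{n-1}+\#_+O_n\le(5\eta+\beta)P$, this gives
$\gamma(R)\le1/2$, and so $\gamma(K_j)\ge1/2$ for all $j$.

It follows that $\gamma_{K_j}(O_j)\le2\beta$. By~(\ref{iso}),
$\gamma(K_j\cap I_j)\le\gamma(K_j\cap O_j)/50$. The regions $K_j\cap\tilde O_j$
with $j$ marked are disjoint subsets of $R$. Hence
$\gamma(U)\le\gamma(R)/50+o(1)$, and
\begin{equation}
\label{U}
\#U\le\ell_n/2+o(P).
\end{equation}

For unmarked $j$, the pair $(-J_j,-\theta_j-\kappa)$ is thin for $K_j$. Points
of $K_j\cap I_j$ have weight $2$, and points of $K_j\cap C_j$ have weight at
least $1$. For marked $j$, choose any thin pair. Let $m_l$ be the number of
patterns of weight $l$.

Counting all $n\le\alpha/g$, there are at most $e^{3P/t^2}$ possible sequences
$(K_1,\dots,K_n)$. Lemma~\ref{lem.entropy} with $y=3P/t^2$ and a union bound show
that typically, for all of them together,
\begin{equation}
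\label{budget}
2m_2+m_1\le2(1+\eta)gNn+o(P).
\end{equation}

\smallskip\noindent{\it 3. Following each pattern.}
Call a pattern {\it settled} if it lies in some $I_j$, $j\le n$, and in no $O_i$
with $j<i\le n$. Unless it is in $E$, it then lies in $K_j\cap I_j$. So at most
$m_2+\#U+\#E$ patterns are settled.

A pattern contributes $+1$ to $G_j$ when it is negative and in $I_j$, after which
it is positive. It contributes $-1$ when it is positive and in $O_j$. A positive
pattern cannot turn negative without contributing $-1$, so two contributions
$+1$ are always separated by a $-1$. If its last nonzero contribution is $+1$,
the pattern is settled.

Consequently an originally negative pattern contributes at most $1$ in total,
and at most $0$ unless it is settled. A pattern counted in $\ell_n$ begins with
$-1$, so it contributes at most $0$, and at most $-1$ unless it is settled. The
remaining patterns contribute nothing. With~(\ref{gain}) and~(\ref{U}),
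\[
(1-\eta)gNn\le\sum_{j\le n}G_j\le m_2+\#U+\#E-\ell_n\le m_2-\ell_n/2+o(P).
\]
Comparison with~(\ref{budget}) gives
\begin{equation}
\label{small}
m_1+\ell_n\le4\eta gNn+o(P)\le5\eta P .
\end{equation}
This completes the induction~(\ref{ind}). The error terms do not accumulate,
since~(\ref{small}) is derived afresh for each $n$.

\smallskip\noindent{\it 4. Counting the corrected errors.}
Take $n=T$. All but $P/t^2$ of the originally negative patterns lie in some
$C_j$. Each of these is in $R$ or has positive weight. By~(\ref{R}),
(\ref{budget}) and~(\ref{small}),
\[
P/2\le m_2+m_1+2\ell_T+o(P)\le(1+9\eta)gNT+o(P).
\]
Hence $k\ge T\ge(1-10\eta)\alpha/2g$, and $\eta$ is arbitrary.
\end{proof}

Theorems~\ref{th.arch} and~\ref{th.gd} together give~(\ref{main}).

\subsubsection*{A polynomial-time rule}

No efficient way of minimizing the GD cost is known. We therefore describe
another rule for training the hidden units. It selects errors in small groups
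and tilts the weights towards each group in turn. Incremental constructions of
this kind are used for other random optimization problems~\cite{GaLi,MZ2}.

Fix $\epsilon>0$ and an integer $L$, both independent of $\alpha$. For
$l=1,\dots,L$ put
\[
c_0=\sqrt{1-L\epsilon/t},\qquad c_l=\sqrt{\epsilon/t},\qquad
y_l=(L-l+1)\epsilon,\qquad
n_l=\Bigl\lfloor\frac{N\epsilon}{t\,(2\kappa+y_l/2+5\epsilon)^2}\Bigr\rfloor .
\]
As $\int_0^\infty(2\kappa+y/2)^{-2}dy=1/\kappa$, we can choose $\epsilon$ small
and $L\epsilon$ large so that
\begin{equation}
\label{sum}
(1-\eta)\frac{N}{\kappa t}\le\sum_ln_l\le\frac{N}{\kappa t}.
\end{equation}
While at least $P/t^2$ errors remain, each unit is built as follows.

\begin{enumerate}
\item Choose a unit vector $e_0$ orthogonal to all the directions used so far,
including those of earlier units, by a fixed rule depending only on them.
\item For $l=1,\dots,L$, let $A_l$ consist of the $n_l$ errors not yet selected
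that have the largest fields $\sum_{i<l}c_i\,e_i\cdot x_\mu$. Let $w_l$ be the
component of $\sum_{\mu\in A_l}x_\mu$ orthogonal to all the directions used so
far. Put $e_l=w_l/|w_l|$.
\item Add the unit of maximal margin that has output $-1$ exactly on
$A=\bigcup_lA_l$.
\end{enumerate}

Once fewer errors remain, step 3 is applied to any $\lfloor N/(100t)^2\rfloor$
of them, or to all of them if there are fewer. Step 3 is a convex quadratic
program. An approximate solution suffices if the rule is run with a slightly
larger $\kappa$. The running time is polynomial in $P$.

\begin{theorem}
\label{th.poly}
Fix $\kappa,\eta>0$. For suitable $\epsilon$ and $L$, this rule typically builds
a stable parity machine that stores the training set with at most
$(1+\eta)\kappa t\alpha/2$ units. Its capacity is therefore at least
\[
\frac{2-o(1)}{1+\eta}\;\frac{k}{\kappa\sqrt{2\ln k}} .
\]
\end{theorem}

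\begin{proof}
By~(\ref{sum}) and Lemma~\ref{lem.rip}(a), it is enough to show that every set
$A$ from step 2 is isolated. We analyse the process that simply removes $A$ from
the errors at each step. It agrees with the rule as long as isolation succeeds.
The total number of directions and of selected sets is bounded as $N\to\infty$.

We use Gaussian conditioning, as in~\cite{Bolt,BaMo}. Let $Q$ project on the
orthogonal complement of the directions used so far. Let $Q'$ project on the
orthogonal complement of the indicator vectors of the sets selected so far.
Condition on the targets and on the products $Xe_i$ and $X^T\one_{A_i}$ already
computed. Each $X^T\one_{A_i}$ lies in the span of the directions used. By
induction, $XQ$ is then distributed as $Q'\tilde XQ$, with $\tilde X$ a fresh
Gaussian matrix.

The selected sets are disjoint, so each new indicator is orthogonal to the
earlier ones. Thus $w_l=QX^T\one_{A_l}$ is Gaussian, with variance $n_l$ in each
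of $N-O(1)$ dimensions, and $|w_l|/\sqrt{n_lN}\to1$ in probability. Conditioning
on $w_l$ as well, we get
\[
Xe_0=\xi_0+r_0,\qquad Xe_l=\frac{|w_l|}{n_l}\one_{A_l}+\xi_l+r_l\quad(l\ge1).
\]
Here each $\xi_l$ is a standard Gaussian vector in $\R^P$, independent of the
past, which includes $A_l$. The vector $-r_l$ is the projection of $\xi_l$ on the
span of the indicators, so $|r_l|$ is bounded in probability as $N\to\infty$.

The coordinates of $\sum_{i<l}c_i\xi_i$ are independent, with variance $1-y_l/t$.
Among the errors present when the unit was started, the number for which this sum
exceeds $t-y_l/2-\epsilon$ is typically at least
\[
\frac{P}{2t^2}\,H\bigl(t-\epsilon+o(1)\bigr)=Ne^{\epsilon t(1-o(1))}.
\]
Fewer than $N$ of them have been selected, and the $r_i$ shift only a bounded
number of fields by more than $\epsilon$. Every pattern of $A_l$ therefore has
field at least $t-y_l/2-2\epsilon$ when it is selected.

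Now let $J=\sum_{i=0}^Lc_ie_i$, a unit vector. As $N\to\infty$,
$c_l|w_l|/n_l\to2\kappa+y_l/2+5\epsilon$. Up to a vector of bounded norm, the
fields along $J$ satisfy
\[
J\cdot x_\mu\ge t+2\kappa+\tfrac52\epsilon+\sum_{i\ge l}c_i\xi_{i,\mu}
\quad(\mu\in A_l),\qquad
J\cdot x_\mu=\sum_{i\ge0}c_i\xi_{i,\mu}\quad(\mu\notin A).
\]
The first sum is independent of $A_l$ and has variance at most $L\epsilon/t$. The
second sum is standard normal for each of the $P$ patterns, and we bound the
contribution of $\mu\notin A$ by summing over all of them.

Take $u=t+\epsilon$ and $\delta=\epsilon$ in Lemma~\ref{lem.rip}(b). By the law
of large numbers and~(\ref{tail}), typically
\[
\Delta^2\le2N\bigl(e^{-\epsilon t/(8L)}+e^{-\epsilon t}\bigr)
\le N(\epsilon/100t)^2 .
\]
So $A$ is isolated.
\end{proof}

\section{Conclusion}
\label{sec.concl}

For every fixed positive stability, the TLA with the Gardner-Derrida cost
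function has capacity asymptotic to $k\ln\ln k/(4\kappa\sqrt{2\ln k})$. The
replica symmetric estimate is too large by a factor of order
$\sqrt{\ln k}/\ln\ln k$. The cavity estimate has the right power of $\ln k$ but
is too small by a factor $\frac14\ln\ln k$.

The same formula gives the capacity of the architecture. A stable unit can
separate only a small group of patterns from the others. At leading order,
nothing is then gained by training the units jointly or by replacing the parity
with another output function.

Theorem~\ref{th.poly} leaves a factor $\frac18\ln\ln k$ between the optimum and
what we can reach in polynomial time, and we do not know whether it can be
removed. Finally, $\ln\ln k$ grows so slowly that~(\ref{main}) should be read as
an asymptotic law and not as a prediction for networks of practical size.

\end{document}
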